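\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Purity of the non-smooth locus of a morphism of relative dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to Y$ be a dominant morphism of finite type from a normal scheme to a
regular scheme, with one-dimensional generic fiber. We prove that every
irreducible component of its non-smooth locus has codimension at most two,
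provided $Y$ is equicharacteristic, or unramified, or smooth over a regular
scheme of dimension at most two. For these bases this settles the remaining case
of a purity question of de Jong.
\end{abstract}

\begin{keyword}
purity \sep non-smooth locus \sep family of curves \sep discriminant\\
\MSC[2020] 14B25, 14D06, 13B40
\end{keyword}

\maketitle

\section*{Introduction}
By the theorem of Zariski and Nagata, a finite normal cover of a regular scheme
which is \'{e}tale in codimension one is \'{e}tale everywhere. There is a similar
statement for a dominant morphism $f:X\to Y$ of smooth varieties of dimensions
$n+d$ and $n$. The set $\Sing(f)$ of points where $f$ is not smooth is locally
the degeneracy locus of an $n\times (n+d)$ matrix, so its irreducible components
have codimension at most $d+1$. De Jong asked in \cite{dJ2,dJt} whether the two
facts have the following common generalization. Let $f:X\to Y$ be a dominant
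morphism of finite type of integral Noetherian schemes, with $X$ normal and $Y$
regular, and let $d$ be the dimension of the generic fiber. Does every
irreducible component of $\Sing(f)$ have codimension at most $d+1$? For $d=0$
this is a theorem of Gabber \cite[Theorem~2.4]{Zong}. For $d\geq 2$ it is false,
by an example of Koll\'{a}r \cite{dJ3}. We treat the remaining value $d=1$.

\renewcommand{\theenumi}{\alph{enumi}}
\begin{theorem}\label{t1}
Let $f:X\to Y$ be a dominant morphism of finite type of integral Noetherian
schemes. Suppose that $X$ is normal, $Y$ is regular and the generic fiber has
dimension one. Let $Z$ be an irreducible component of $\Sing(f)$, let $x$ be its
generic point and let $y=f(x)$. Suppose that one of the following conditions
holds:
\begin{enumerate}
\item $\OO_{Y,y}$ contains a field;
\item $\OO_{Y,y}$ has mixed characteristic $(0,p)$ and $p\notin \mm_{y}^{2}$;
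\item $Y$ is smooth over a regular scheme of dimension $\leq 2$;
\item $x$ is a closed point of the fiber $f^{-1}(y)$.
\end{enumerate}
Then $Z$ has codimension at most $2$ in $X$.
\end{theorem}

Thus, over any field, a morphism from a normal variety to a smooth variety which
is smooth of relative dimension one outside a closed subset of codimension
$\geq 3$ is smooth. It is not assumed to be flat, equidimensional or proper. For
equidimensional morphisms Theorem~\ref{t1} also bounds the codimension of the
discriminant.

\begin{theorem}\label{t2}
Let $f:X\to Y$ be a dominant morphism of finite type of integral Noetherian
schemes, with $X$ normal and $Y$ regular, whose nonempty fibers have dimension
one. Let $y$ be the generic point of an irreducible component of the closure of
$f(\Sing(f))$. If one of the conditions (a), (b), (c) of Theorem~\ref{t1} holds,
then $\dim\OO_{Y,y}\leq 2$. If $X\setminus\Sing(f)$ is dense in $f^{-1}(y)$,
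then $\dim\OO_{Y,y}\leq 1$, with no further condition on $Y$.
\end{theorem}

The bound $2$ is attained in both theorems. In characteristic $\neq 2$ the
morphism $\Aff^{3}\to\Aff^{2}$, $(u,w,z)\mapsto (u,w^{2}+uz)$, has
one-dimensional fibers, and its non-smooth locus is the line $u=w=0$, which is
mapped to the origin.

When $f$ is a local complete intersection morphism the bound $d+1$ is due to
Dolgachev \cite{Do1,Do2}. K\"{a}llstr\"{o}m \cite{Ka} obtained bounds for more
general morphisms in terms of homological invariants of the modules of
differentials. For proper families of curves with smooth total space and smooth
base the purity of the discriminant was studied by Dolgachev \cite{Do1} and
Ramanujam \cite{Ra}. The case $d=1$ of the question for normal $X$ is discussed in
\cite{dJ2}. Under Condition~(d), Theorem~\ref{t1} is a local form of
Moret-Bailly's purity theorem for smooth proper curves \cite{MB}. We give the
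deduction in full, but we claim no originality for this case (compare \cite{dJ2}),
nor for the last assertion of Theorem~\ref{t2}, which follows from it.

What is new, to our knowledge, is the case where (d) fails. Then a whole
irreducible component of a fiber, possibly of dimension greater than one, lies in
$\Sing(f)$, and one cannot complete $X$ to a proper family by gluing along the
smooth part of the fiber. We keep $X$ and change the morphism. A Hartogs type
argument shows that one coordinate of $f$ may be perturbed without creating new
critical points near $x$, and after finitely many perturbations $x$ becomes
closed in its fiber. The method needs coordinates on $Y$, and it does not cover
every regular base. The question remains open when $x$ is not closed in its fiber
and $\OO_{Y,y}$ is a ramified regular local ring of mixed characteristic, of
dimension $\geq 3$, which does not satisfy Assumption~(b) of Theorem~\ref{t3}
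below.

Section~\ref{s1} is devoted to a local statement, Theorem~\ref{t3}, in which
normality is replaced by a condition on the depth. In Section~\ref{s2} we derive
Theorem~\ref{t1} and Theorem~\ref{t2} from it.

\medskip\noindent
\emph{Notation.} All rings and schemes are Noetherian. The residue field at a
point $x$ is $k(x)$, and $h(x)$ is the value at $x$ of a function or a section
$h$. If $f:X\to Y$ is of finite type and $x\in X$, we set
\[
e(f,x)=\trdeg_{k(f(x))}k(x).
\]
This is the dimension of the closure of $x$ in its fiber. We identify
$\Spec\OO_{X,x}$ with the set of generizations of $x$. A ring homomorphism is
regular if it is flat and its fibers are geometrically regular.

\section{The main theorem}\label{s1}

\begin{theorem}\label{t3}
Let $f:X\to Y$ be a morphism of finite type, where $Y$ is regular. Let $x\in X$,
$y=f(x)$, $A=\OO_{X,x}$, $R=\OO_{Y,y}$ and $U=\Spec A\setminus\{x\}$. Suppose
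that:
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item $f$ is smooth of relative dimension one at every point of $U$;
\item $\depth A\geq 2$ and $\dim A\geq 3$.
\end{enumerate}
Suppose moreover that one of the following holds:
\renewcommand{\theenumi}{\alph{enumi}}
\begin{enumerate}
\item $e(f,x)=0$;
\item there is a regular homomorphism $\Lambda\to R$, where $\Lambda$ is a
regular local ring of dimension $\leq 2$.
\end{enumerate}
Then $f$ is smooth at $x$.
\end{theorem}

\begin{proof}[Start of proof of Theorem~\ref{t3}]
We begin with two consequences of Assumptions~(i) and (ii). The scheme $U$ is
regular and $\depth A\geq 2$, so $A$ is a normal domain by Serre's criterion.
Since $f$ is smooth of relative dimension one at the generic point of $\Spec A$,
the map $R\to A$ is injective and the extension of the fields of fractions has
transcendence degree one. The ring $R$ is universally catenary, so the dimension
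formula \cite[Theorem~15.6]{Ma} gives
\begin{equation}\label{e1}
\dim A=\dim R+1-e(f,x).
\end{equation}

Next, the problem is insensitive to flat base change. Let $Y'\to Y$ be flat, with
$Y'$ regular, and let $f':X'=X\times_{Y}Y'\to Y'$ be the projection. Let $x'$ be
a generic point of the fiber of $X'\to X$ over $x$. The homomorphism
$A\to\OO_{X',x'}$ is local and flat with Artinian closed fiber. Hence the two
rings have the same dimension and the same depth
\cite[Theorems~15.1 and 23.3]{Ma}, and every generization of $x'$ other than $x'$
is mapped to $U$. So (i) and (ii) hold for $f'$ and $x'$. Furthermore $f$ is
smooth at $x$ if $f'$ is smooth at $x'$ \cite[17.7.1]{EGAIV}.

The case of Assumption~(a) is Proposition~\ref{p5} below. Assuming this
proposition and Lemma~\ref{l4}, we now prove the theorem in the following special
case:
\begin{equation}\label{e2}
\text{$Y$ is smooth over a regular local ring $\Lambda$ of dimension $\leq 2$.}
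\end{equation}
Localizing $\Lambda$ we may assume that $y$ lies over its maximal ideal
$\mm_{\Lambda}$. After the flat base change
$\Lambda\to\Lambda[T]_{\mm_{\Lambda}\Lambda[T]}$ we may also assume that the
residue field $k$ of $\Lambda$ is infinite. A neighborhood of $y$ is \'{e}tale
over some $\Aff^{r}_{\Lambda}$, and composing $f$ with an \'{e}tale morphism
changes neither its smooth locus nor its relative dimension. So we may assume
that $Y=\Aff^{r}_{\Lambda}$ and $f=(y_{1},\ldots,y_{r})$, where the $y_{i}$ are
functions on $X$. We argue by induction on $e=e(f,x)$. If $e=0$ we apply
Proposition~\ref{p5}.

Let $e\geq 1$ and set $\delta=\trdeg_{k}k(y)$. One has
$\dim R=\dim\Lambda+r-\delta$, so \eqref{e1} yields
\[
r-\delta=e+(\dim A-1-\dim\Lambda)\geq e\geq 1.
\]
The field $k(y)$ is generated over $k$ by $y_{1}(x),\ldots,y_{r}(x)$.
Renumbering the coordinates we may therefore assume that $y_{r}(x)$ is algebraic
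over
\[
k_{1}=k\bigl(y_{1}(x),\ldots,y_{r-1}(x)\bigr).
\]
Since $e\geq 1$ there is an element $t\in A$ such that $t(x)$ is transcendental
over $k(y)$. We shrink $X$ so that $t$ is defined on $X$.

Let $S=\Aff^{r-1}_{\Lambda}$ and $g=(y_{1},\ldots,y_{r-1}):X\to S$. By
Assumption~(i), $g$ is smooth of relative dimension two at the points of $U$, so
$\mathcal{E}=\Omega_{X/S}|_{U}$ is locally free of rank two. If $g$ is smooth at
a point $u$ and $h$ is a function on $X$, then $(g,h):X\to\Aff^{1}_{S}$ is smooth
at $u$ if and only if the section $dh$ of $\Omega_{X/S}$ does not vanish at $u$
\cite[17.11.1]{EGAIV}. In particular $dy_{r}$ vanishes nowhere on $U$. We apply
Lemma~\ref{l4} to $\sigma=dy_{r}$ and $\tau=dt$. As $k$ is infinite, there is an
element $\lambda\in\Lambda$ such that
\[
dt-\lambda\, dy_{r}=d(t-\lambda y_{r})
\]
vanishes nowhere on $U$. Hence the morphism
\[
f_{1}=(y_{1},\ldots,y_{r-1},\,t-\lambda y_{r}):X\longrightarrow\Aff^{r}_{\Lambda}
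\]
satisfies Assumption~(i). Assumption~(ii) concerns only $A$, so it still holds.
The value of $t-\lambda y_{r}$ at $x$ is transcendental over $k_{1}$. Thus
$k(f_{1}(x))$ has transcendence degree $\delta+1$ over $k$, and
$e(f_{1},x)=e-1$. By induction $f_{1}$ is smooth at $x$.

Now $g$ is the composition of $f_{1}$ with a projection, so $g$ is smooth at $x$
and $(\Omega_{X/S})_{x}$ is a free $A$-module of rank two. The zero locus of
$dy_{r}$ in $\Spec A$ is defined by two equations and does not meet $U$. Since
$\dim A\geq 3$ it is empty, by Krull's height theorem. Therefore $f=(g,y_{r})$ is
smooth at $x$. This proves the theorem in case \eqref{e2}.
\renewcommand{\qedsymbol}{}
\end{proof}

We turn to the two statements used above. The first one allowed us to perturb the
morphism.

\begin{lemma}\label{l4}
Let $(A,\mm)$ be a local domain of dimension $\geq 3$ which is a quotient of a
regular local ring, and let $U=\Spec A\setminus\{\mm\}$. Let $\mathcal{E}$ be a
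locally free sheaf of rank two on $U$ and let
$\sigma,\tau\in\Gamma(U,\mathcal{E})$. Suppose that $\sigma$ vanishes nowhere.
Then there is a finite set $\Sigma\subset A/\mm$ such that $\tau-\lambda\sigma$
vanishes nowhere on $U$ for every $\lambda\in A$ whose residue class is not in
$\Sigma$.
\end{lemma}

\begin{proof}
The section $\sigma$ gives a locally split exact sequence
\[
0\longrightarrow\OO_{U}\overset{\sigma}{\longrightarrow}\mathcal{E}
\longrightarrow\mathcal{L}\longrightarrow 0
\]
with $\mathcal{L}$ invertible. Let $D\subset U$ be the zero locus of the image of
$\tau$ in $\mathcal{L}$, with its reduced structure. At a point outside $D$ the
values of $\sigma$ and $\tau$ are linearly independent, so $\tau-\lambda\sigma$
does not vanish there for any $\lambda$. We may thus assume that
$D\neq\emptyset$. Restricting the sequence to $D$ we see that
$\tau|_{D}=a\,\sigma|_{D}$ for some $a\in\Gamma(D,\OO_{D})$.

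We claim that $\Gamma(D,\OO_{D})$ is a finite $A$-module. Let $\Spec M$ be the
closure of $D$ in $\Spec A$, where $M$ is a reduced quotient of $A$. The set $D$
is locally defined by one equation, so each of its generic points $\pp$ has
height $\leq 1$. Since $A$ is a catenary local domain, $\dim A/\pp\geq 2$. Write
$A$ as a quotient of a regular local ring $P$ of dimension $N$, and let $\qq$ be
a nonmaximal prime ideal of $P$ in the support of $M$. If $\dim P/\qq\geq 2$,
then $\dim P_{\qq}\leq N-2$. If $\dim P/\qq=1$, then $\qq$ does not correspond to
a minimal prime of the reduced ring $M$, so $\depth M_{\qq}\geq 1$. In both cases
the projective dimension of $M_{\qq}$ over $P_{\qq}$ is at most $N-2$. Hence
$\Ext^{N-1}_{P}(M,P)$ has finite length, and by local duality
\cite[Corollary~3.5.9]{BH} so does $H^{1}_{\mm}(M)$. The exact sequence
\[
M\longrightarrow\Gamma(D,\OO_{D})\longrightarrow H^{1}_{\mm}(M)\longrightarrow 0
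\]
proves the claim.

It follows that $Q(a)=0$ for some monic polynomial $Q\in A[T]$. Let $\Sigma$ be
the set of roots in $A/\mm$ of the reduction of $Q$. If the residue class of
$\lambda$ is not in $\Sigma$, then $Q(\lambda)$ is a unit of $A$. In
$\Gamma(D,\OO_{D})$ the element $a-\lambda$ divides
$Q(a)-Q(\lambda)=-Q(\lambda)$, so it is a unit. Therefore
$(\tau-\lambda\sigma)|_{D}=(a-\lambda)\sigma|_{D}$ vanishes nowhere.
\end{proof}

The second statement rests on the theorem of Moret-Bailly \cite{MB} (see also
\cite{St}): \emph{if $Y$ is a regular scheme and $Y^{\circ}\subset Y$ is an open
subset whose complement has codimension $\geq 2$, then every smooth proper curve
over $Y^{\circ}$ with geometrically connected fibers of genus $\geq 2$ extends to
such a curve over $Y$.}

\begin{proposition}\label{p5}
Let $f:X\to Y$ be a morphism of finite type, where $Y$ is regular. Let $x\in X$
satisfy Assumptions~(i) and (ii) of Theorem~\ref{t3}, and suppose that
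$e(f,x)=0$. Then $f$ is smooth at $x$.
\end{proposition}

\begin{proof}
\emph{Step 1. Reductions.} We keep the notation of Theorem~\ref{t3} and write
$\mm$ for the maximal ideal of $R$. By \cite[Ch.~0, 10.3.1]{EGAIII} there is a
flat local homomorphism from $R$ to a complete local ring whose maximal ideal is
generated by $\mm$ and whose residue field is an algebraic closure of $R/\mm$.
This ring is regular. By the remark on flat base change we may assume that
$Y=\Spec R$, where $R$ is complete with algebraically closed residue field $k$,
and that $x$ is a $k$-point of the closed fiber $X_{0}$. By \eqref{e1},
$n=\dim R=\dim A-1\geq 2$.

The points where $f$ is not smooth of relative dimension one form a closed set,
which contains no generization of $x$ other than possibly $x$. Shrinking $X$ we
may assume that $X$ is affine, that $X\setminus\{x\}$ is smooth of relative
dimension one over $R$, and that every irreducible component of $X_{0}$ contains
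$x$. Since $\dim\OO_{X_{0},x}\geq\dim A-n=1$, the point $x$ is not isolated in
$X_{0}$. So $X_{0}$ is connected, of pure dimension one and smooth outside $x$.
It may have an embedded point at $x$.

\emph{Step 2. Compactification.} Take the schematic closure of $X_{0}$ in a
projective space and normalize it at the points outside $X_{0}$. We obtain a
connected projective curve $W_{0}$ over $k$ which contains $X_{0}$ as a dense
open subscheme. The curve $V_{0}=W_{0}\setminus\{x\}$ is smooth and has no
complete component, so $V_{0}$ and $X_{0}\setminus\{x\}$ are affine.

Let $R_{i}=R/\mm^{i+1}$ and $X_{i}=X\otimes_{R}R_{i}$. Smooth affine schemes over
$R_{i}$ lift to smooth affine schemes over $R_{i+1}$, and isomorphisms between
them lift to isomorphisms between any given liftings \cite[III, \S\S~5--6]{SGA1}.
By induction we obtain compatible smooth liftings $V_{i}$ of $V_{0}$ over
$R_{i}$ and compatible open immersions $X_{i}\setminus\{x\}\to V_{i}$. Let
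$W_{i}$ be the scheme obtained by gluing $X_{i}$ and $V_{i}$ along
$X_{i}\setminus\{x\}$. Then $W_{i+1}\otimes R_{i}=W_{i}$, and $W_{i}$ is proper
over $R_{i}$ because $W_{0}$ is proper. An ample invertible sheaf on $W_{0}$
lifts successively to all $W_{i}$, since the obstructions lie in second
cohomology groups of a one-dimensional space. By Grothendieck's algebraization
theorem \cite[5.4.5]{EGAIII}, which requires no flatness, there is a projective
$R$-scheme $W$ with compatible isomorphisms $W\otimes_{R}R_{i}\cong W_{i}$. In
particular there is an $R$-isomorphism
\begin{equation}\label{e3}
\widehat{\OO}_{W,x}\cong\widehat{A}.
\end{equation}

We claim that $W\setminus\{x\}$ is smooth over $R$. At the points of $V_{0}$ the
scheme $W$ is flat by the local criterion of flatness \cite[Theorem~22.3]{Ma}, so
it is smooth of relative dimension one there. Every point of $W$ specializes to a
point of $W_{0}$, hence it remains to consider a generization $w\neq x$ of $x$.
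Using \eqref{e3} choose a prime ideal $\qq\subset\widehat{A}$ lying over $w$.
Neither $\qq$ nor $\pp=A\cap\qq$ is maximal. The homomorphism $R\to A_{\pp}$ is
regular by Assumption~(i), and $A_{\pp}\to\widehat{A}_{\qq}$ is regular because
$A$ is excellent. Since $\OO_{W,w}\to\widehat{A}_{\qq}$ is faithfully flat,
$R\to\OO_{W,w}$ is regular \cite[Theorem~32.1]{Ma}. This proves the claim.

By \eqref{e3}, $\depth\OO_{W,x}\geq 2$, so $W$ is normal. It is connected because
$W_{0}$ is connected. Hence $W$ is integral, and $W\setminus\{x\}$ has relative
dimension one everywhere.

\emph{Step 3. Raising the genus.} Embed $W$ in a projective space over $R$ and
choose a prime number $\ell$ invertible in $R$. Let
$s\in\Gamma(W,\OO_{W}(3\ell))$ be a product of $3\ell$ linear forms whose
reductions modulo $\mm$ are general. By Bertini's theorem $s(x)\neq 0$ and the
zeros of $s$ on $V_{0}$ are simple. The zero scheme $H$ of $s$ is therefore
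finite and \'{e}tale over $R$. So it is a disjoint union of $\nu\geq 3\ell$
sections.

Let $\pi:W'\to W$ be the cyclic cover of degree $\ell$ obtained by extracting an
$\ell$-th root of $s$. It is finite and flat, \'{e}tale over $W\setminus H$ and
totally ramified over $H$. A local equation of $H$ has nonzero relative
differential along $H$, so $W'$ is smooth over $R$ at the points above $H$. Thus
$W'$ is normal, connected and smooth over $R$ outside $\pi^{-1}(x)$. The generic
fibers of $W$ and $W'$ are connected and have rational points, coming from $H$,
so they are geometrically connected. Their genera $\gamma$ and $\gamma'$ satisfy
\[
2\gamma'-2=\ell(2\gamma-2)+(\ell-1)\nu\geq-2\ell+3\ell(\ell-1)\geq 2.
\]
Consequently the restriction $W'^{\circ}$ of $W'$ to
$Y^{\circ}=Y\setminus\{y\}$ is a smooth proper curve with geometrically
connected fibers of genus $\gamma'\geq 2$.

\emph{Step 4. Comparison with a smooth model.} Since $n\geq 2$, Moret-Bailly's
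theorem extends $W'^{\circ}$ to a smooth proper curve $C\to Y$ with geometrically
connected fibers. Both $W'$ and $C$ are normal, and in both of them the
complement of $W'^{\circ}$ has codimension $n\geq 2$. Let $\mathcal{M}$ be an
ample invertible sheaf on $W'$. As $C$ is regular, $\mathcal{M}|_{W'^{\circ}}$
extends to an invertible sheaf $\mathcal{N}$ on $C$. The degree of $\mathcal{N}$
is positive on the generic fiber, hence on the closed fiber, which is an
irreducible curve. So $\mathcal{N}$ is ample \cite[4.7.1]{EGAIII}. By normality
\[
\Gamma(W',\mathcal{M}^{\otimes j})=\Gamma(W'^{\circ},\mathcal{M}^{\otimes j})
=\Gamma(C,\mathcal{N}^{\otimes j})\qquad\text{for all } j\geq 0.
\]
Taking $\Proj$ of the direct sum over $j$ we obtain an $R$-isomorphism
$W'\cong C$. Thus $W'$ is smooth over $R$. Since $\pi$ is \'{e}tale over $x$, the
scheme $W$ is smooth at $x$. By \eqref{e3}, $\widehat{A}$ is a power series ring
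in one variable over $R$, so $f$ is smooth at $x$.
\end{proof}

To pass from \eqref{e2} to Assumption~(b) we approximate $R$ by smooth
$\Lambda$-algebras. The ring $R$ need not be flat over them, and the next lemma
serves to carry Assumption~(ii) over to the approximation.

\begin{lemma}\label{l6}
Let $P'\to P$ be a local homomorphism of regular local rings, and let
$\varphi_{1},\ldots,\varphi_{m}$, $c_{1},\ldots,c_{s}$ be elements of the maximal
ideal $\mm'$ of $P'$. Set $A'=P'/(\varphi_{1},\ldots,\varphi_{m})$ and
$A=A'\otimes_{P'}P$. Suppose that the module of linear relations among the
$\varphi_{i}$ over $P$ is generated by relations which hold over $P'$.
\renewcommand{\theenumi}{\alph{enumi}}
\begin{enumerate}
\item If $c_{1},\ldots,c_{s}$ is an $A$-regular sequence, then it is
$A'$-regular.
\item If $\dim A/(c_{1},\ldots,c_{s})=\dim A-s$, then
$\dim A'/(c_{1},\ldots,c_{s})=\dim A'-s$.
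\end{enumerate}
\end{lemma}

\begin{proof}
We may replace $P$ by its completion. By \cite[Theorem~1.1]{AFH} there is then a
factorization $P'\to T\to P$ by local homomorphisms, such that $T$ is flat over
$P'$, the ring $T/\mm'T$ is regular and $T\to P$ is surjective. The ring $T$ is
regular, so the kernel of $T\to P$ is generated by a $T$-regular sequence
$\theta_{1},\ldots,\theta_{q}$. Let $B=A'\otimes_{P'}T$. Then
$B/(\theta_{1},\ldots,\theta_{q})=A$.

We claim that $\theta_{1},\ldots,\theta_{q}$ is $B$-regular. By hypothesis there
is a complex $F=(F_{2}\to F_{1}\to F_{0})$ of finite free $P'$-modules with
$H_{0}(F)=A'$ and $H_{1}(F\otimes_{P'}P)=0$. Let
$G_{j}=F\otimes_{P'}T/(\theta_{1},\ldots,\theta_{j})$. For $1\leq j\leq q$ there
is an exact sequence
\[
H_{1}(G_{j-1})\overset{\theta_{j}}{\longrightarrow}H_{1}(G_{j-1})
\longrightarrow H_{1}(G_{j})\longrightarrow
H_{0}(G_{j-1})\overset{\theta_{j}}{\longrightarrow}H_{0}(G_{j-1}).
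\]
If $H_{1}(G_{j})=0$, then $H_{1}(G_{j-1})=0$ by Nakayama's lemma, and
$\theta_{j}$ is not a zero divisor on
$H_{0}(G_{j-1})=B/(\theta_{1},\ldots,\theta_{j-1})$. Since $H_{1}(G_{q})=0$ the
claim follows by descending induction on $j$.

In case (a) the sequence $\theta_{1},\ldots,\theta_{q},c_{1},\ldots,c_{s}$ is
$B$-regular. Regular sequences in a local ring may be permuted, so
$c_{1},\ldots,c_{s}$ is $B$-regular. It is $A'$-regular because $A'\to B$ is
faithfully flat. In case (b) one has
\[
\dim B/(c_{1},\ldots,c_{s})\leq\dim A/(c_{1},\ldots,c_{s})+q=\dim B-s.
\]
Subtracting $\dim T/\mm'T$ from both sides and using flatness we obtain
$\dim A'/(c_{1},\ldots,c_{s})\leq\dim A'-s$. The opposite inequality always holds.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{t3}]
Suppose that Assumption~(b) holds. We may assume that $Y=\Spec R$, that $X$ is
the closed subscheme of $\Aff^{N}_{R}=\Spec R[z]$ defined by polynomials
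$\varphi_{1},\ldots,\varphi_{m}$, and that $f$ is smooth of relative dimension
one outside the closure of $x$. By Assumption~(ii) we can choose generators
$c_{1},\ldots,c_{s}$ of the prime ideal of $x$ in $R[z]$ such that $c_{1},c_{2}$
is an $A$-regular sequence and $c_{1},c_{2},c_{3}$ is part of a system of
parameters of $A$.

Popescu's theorem \cite{Po} states that the target of a regular homomorphism is a
filtered direct limit of smooth algebras over its source. So
$R=\varinjlim R_{\alpha}$ with $R_{\alpha}$ smooth over $\Lambda$. For $\alpha$
large the $\varphi_{i}$ and the $c_{j}$ come from polynomials over $R_{\alpha}$,
which we denote by the same letters, and a finite set of generators of the
relations among the $\varphi_{i}$ over $R[z]$ comes from relations over
$R_{\alpha}[z]$. Let $f_{\alpha}:X_{\alpha}\to\Spec R_{\alpha}$ be the closed
subscheme of $\Aff^{N}_{R_{\alpha}}$ defined by the $\varphi_{i}$, so that
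$X=X_{\alpha}\otimes_{R_{\alpha}}R$. Increasing $\alpha$ we may assume that
$f_{\alpha}$ is smooth of relative dimension one outside
$V(c_{1},\ldots,c_{s})$ \cite[17.7.8 and 8.5.5]{EGAIV}.

Let $x_{\alpha}\in X_{\alpha}$ be the image of $x$, let
$A'=\OO_{X_{\alpha},x_{\alpha}}$ and let $I=(c_{1},\ldots,c_{s})A'$. We apply
Lemma~\ref{l6} to the local rings of $\Aff^{N}_{R_{\alpha}}$ at $x_{\alpha}$ and
of $\Aff^{N}_{R}$ at $x$. By part (a) the sequence $c_{1},c_{2}$ is $A'$-regular,
so $\depth A'_{\pp}\geq 2$ for every prime $\pp\supset I$. At all other primes
$A'$ is regular. Hence $A'$ is a normal domain. It is catenary, and
$\dim A'/I\leq\dim A'-3$ by part (b), so $\dim A'_{\pp}\geq 3$ for every prime
$\pp\supset I$.

Suppose that $f_{\alpha}$ is not smooth at $x_{\alpha}$. Let $x'$ be the generic
point of an irreducible component of $\Sing(f_{\alpha})$ which contains
$x_{\alpha}$. Then $x'$ is a prime of $A'$ containing $I$, so it satisfies
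Assumption~(ii). The morphism $f_{\alpha}$ is smooth at every generization of
$x'$ other than $x'$. Its relative dimension at such a point is the same as at
the generic point of $\Spec A'$, which is one. So $x'$ satisfies Assumption~(i)
as well. By the case \eqref{e2} of the theorem $f_{\alpha}$ is smooth at $x'$,
which is a contradiction. Hence $f_{\alpha}$ is smooth at $x_{\alpha}$, and its
base change $f$ is smooth at $x$.
\end{proof}

\section{Purity of the non-smooth locus}\label{s2}
We now deduce the two theorems stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $A=\OO_{X,x}$ and $R=\OO_{Y,y}$, and suppose that $\dim A\geq 3$. We verify
the assumptions of Theorem~\ref{t3}. Assumption~(ii) holds because $A$ is normal.
Since $x$ is the generic point of an irreducible component of $\Sing(f)$, the
morphism $f$ is smooth at every other point of $\Spec A$. The smooth locus of $f$
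is an irreducible open subset of $X$, so the relative dimension is constant on
it and equals the dimension of the generic fiber. This gives Assumption~(i).

Condition~(d) of Theorem~\ref{t1} is Assumption~(a) of Theorem~\ref{t3}. Each of
the other three conditions implies Assumption~(b). Recall that a regular ring
which is an algebra over a perfect field is geometrically regular over that
field. Under Condition~(a) we may therefore take for $\Lambda$ the prime field
contained in $R$. Under Condition~(b) we take $\Lambda=\mathbb{Z}_{(p)}$. Indeed,
$R$ is flat over $\mathbb{Z}_{(p)}$, and the fibers $R[1/p]$ and $R/pR$ are
regular algebras over $\mathbb{Q}$ and $\mathbb{F}_{p}$ respectively. Under
Condition~(c), if $Y$ is smooth over the regular scheme $B$, we take for
$\Lambda$ the local ring of $B$ at the image of $y$.

By Theorem~\ref{t3} the morphism $f$ is smooth at $x$, contrary to the choice of
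$x$. Hence $\dim A\leq 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The closure of $f(\Sing(f))$ is the union of the closures of the images of the
generic points of $\Sing(f)$, and these points are finite in number. So $y=f(x)$,
where $x$ is the generic point of an irreducible component of $\Sing(f)$. By the
dimension formula
\[
\dim\OO_{Y,y}=\dim\OO_{X,x}-1+e(f,x),
\]
and $e(f,x)\leq 1$ because $f^{-1}(y)$ has dimension one. If one of the
conditions (a), (b), (c) holds, then $\dim\OO_{X,x}\leq 2$ by Theorem~\ref{t1},
hence $\dim\OO_{Y,y}\leq 2$. If $X\setminus\Sing(f)$ is dense in $f^{-1}(y)$,
then $x$ is not a generic point of this fiber, so $e(f,x)=0$. Theorem~\ref{t1}
then applies with Condition~(d), and we obtain $\dim\OO_{Y,y}\leq 1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dJ2}
A.~J. de~Jong, Purity (part 2), Stacks Project Blog, 2020,\\
\verb|https://www.math.columbia.edu/~dejong/wordpress/?p=4456|.

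\bibitem{dJt}
A.~J. de~Jong, Affineness of the complement of the ramification locus, slides of
a lecture, April 19, 2020,\\
\verb|https://math.washington.edu/~jarod/wagon/dejong.pdf|.

\bibitem{Zong}
Y.~Zong, Almost non-degenerate abelian fibrations, arXiv:1406.5956.

\bibitem{dJ3}
A.~J. de~Jong, Purity (part 3), Stacks Project Blog, 2020,\\
\verb|https://www.math.columbia.edu/~dejong/wordpress/?p=4559|.

\bibitem{Do1}
I.~V. Dolgachev, On the purity of the degeneration loci of families of curves,
Invent. Math. 8 (1969) 34--54.

\bibitem{Do2}
I.~V. Dolgachev, The purity of the set of nonsmoothness points of a morphism of
schemes, Dokl. Akad. Nauk SSSR 188 (1969) 742--744.

\bibitem{Ka}
R.~K\"{a}llstr\"{o}m, Purity of branch and critical locus, J. Algebra 379 (2013)
156--178; revised version arXiv:1003.5872.

\bibitem{Ra}
C.~P. Ramanujam, On a certain purity theorem, J. Indian Math. Soc. 34 (1970) 1--9.

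\bibitem{MB}
L.~Moret-Bailly, Un th\'{e}or\`{e}me de puret\'{e} pour les familles de courbes
lisses, C. R. Acad. Sci. Paris S\'{e}r. I Math. 300 (1985) 489--492.

\bibitem{Ma}
H.~Matsumura, Commutative ring theory, Cambridge Studies in Advanced
Mathematics 8, Cambridge University Press, 1986.

\bibitem{EGAIV}
A.~Grothendieck, \'{E}l\'{e}ments de g\'{e}om\'{e}trie alg\'{e}brique IV,
parties 3 et 4, Publ. Math. IH\'{E}S 28 (1966) and 32 (1967).

\bibitem{BH}
W.~Bruns, J.~Herzog, Cohen--Macaulay rings, revised edition, Cambridge Studies in
Advanced Mathematics 39, Cambridge University Press, 1998.

\bibitem{St}
J.~Stix, A monodromy criterion for extending curves, Int. Math. Res. Not. 2005
(29) 1787--1802.

\bibitem{EGAIII}
A.~Grothendieck, \'{E}l\'{e}ments de g\'{e}om\'{e}trie alg\'{e}brique III,
premi\`{e}re partie, Publ. Math. IH\'{E}S 11 (1961).

\bibitem{SGA1}
A.~Grothendieck, Rev\^{e}tements \'{e}tales et groupe fondamental (SGA1), Lecture
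Notes in Mathematics 224, Springer-Verlag, 1971.

\bibitem{AFH}
L.~L. Avramov, H.-B. Foxby, B.~Herzog, Structure of local homomorphisms,
J. Algebra 164 (1994) 124--145.

\bibitem{Po}
D.~Popescu, General N\'{e}ron desingularization and approximation, Nagoya Math.
J. 104 (1986) 85--115; see also The Stacks Project, Tag 07GC.

\end{thebibliography}

\end{document}
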